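\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\newcommand{\AND}{\mathbin{\mathrm{AND}}}
\newcommand{\OR}{\mathbin{\mathrm{OR}}}
\newcommand{\XOR}{\mathbin{\mathrm{XOR}}}

\title{Predicting truncated congruential generators modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper shows that every polynomial congruential generator modulo $2^k$, of arbitrary degree and with secret coefficients, can be predicted in deterministic polynomial time from $O(\log^4k)$ leading bits of each output. The predictor makes only polynomially many mistakes on the whole infinite sequence. After a precomputation that depends only on $k$, $O(\log k)$ bits suffice. The same holds for inversive and exponential generators, for their compositions with bitwise operations against short masks, and for moduli composed of small primes. For every fixed nonlinear ergodic piecewise polynomial on $\Z_p$, in particular for the Klimov--Shamir map, the seed itself is recovered in polynomial time from $O(\log^4k)$ leading bits per output. The proof of this rests on the fact, established here, that the linear complexity of such a generator over $\Z/p^k$ has exact order $k$.
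\end{abstract}

\maketitle

\section{Introduction}

Pseudorandom numbers for simulation and encryption are often obtained by iterating a cheap map, $x_{n+1}\equiv f(x_n)\pmod m$. Anashin \cite{A} described large families of nonlinear $f$ for which the period equals $m$ for every power $m=p^k$ of a prime. They include polynomials with integer or rational coefficients, rational and exponential functions, and combinations of these with bitwise operations. He proved that the linear complexity of a nonlinear polynomial generator of this kind tends to infinity with $k$, and he named secure stream ciphers as a goal of the theory.

The low digits of such a sequence have short periods. Moreover, polynomial generators of bounded degree that publish their whole state are predictable \cite{Bo,Kr}. The standard remedy is to publish only a few leading bits of each $x_n$. The value of the construction then depends on three questions.
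\begin{enumerate}
\item Can the published bits be predicted when $f$ is secret?
\item Can the seed $x_0$ be found when $f$ is public?
\item How large is the linear complexity?
\end{enumerate}

Truncated \emph{linear} generators have been studied extensively. Knuth \cite{Kn} treated $m=2^k$ with secret coefficients, at a cost exponential in the number of discarded bits. Lattice reduction gives polynomial algorithms for public coefficients \cite{FHKLS}, and heuristic ones for secret coefficients \cite{St,CS}. Truncated \emph{nonlinear} generators have resisted much better. The lattice attacks of \cite{BGGS1,BGGS2,BVZ,FNPZ} concern maps of fixed degree and need a fixed positive proportion of the bits of each output. (They do apply to large prime moduli, which our method does not.) For the full-period map $x+(x^2\OR5)$ modulo $2^k$ of Klimov and Shamir \cite{KS1}, the attacks on a few leading bits that we know of take time exponential in $k$ \cite{KS2,MS}; see also \cite{KJM}. For question (3), the best general lower bound that we know of is logarithmic in $k$ \cite[Section 8]{A2}.

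The present paper answers the three questions. We describe the answers for $m=2^k$, starting with examples. Let $f$ be a polynomial over $\Z$ of any degree, or a function
$$f(x)=1+x+4u(x)\bigl(1+2v(x)\bigr)^{w(x)},\qquad u,v,w\in\Z[x],$$
from \cite{A}, or an arbitrarily long composition of such functions. One algorithm, which knows nothing about $f$, reads the $O(\log^4k)$ leading bits of $x_0,x_1,\dots$ and guesses each block of bits before seeing it. It works in polynomial time and is wrong at most $k^{O(1)}$ times in all (see \ref{predict} and \ref{cor}). With a precomputed table depending only on $k$, it needs $O(\log k)$ bits. There are no exceptional seeds or coefficients and no heuristic assumptions.

Now let $f$ be a fixed nonlinear polynomial of full period, or the Klimov--Shamir map. Then every seed can be computed in polynomial time from $O(\log^4k)$ leading bits of $k^{O(1)}$ consecutive outputs (see \ref{seed}). The linear complexity lies between two positive constant multiples of $k$ (see \ref{lc}). The two facts are linked, since the estimate that makes the linear complexity large also forces the outputs to determine the seed. In the other direction, a bounded number of operations with \emph{long} secret masks suffices for a full-period generator that is secure under standard assumptions (see \ref{secure}).

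The method is as follows. All the generators in question satisfy a linear recurrence modulo $m$ whose characteristic roots are roots of unity. Its coefficients are exponentially large, so it says nothing about truncated values. However, the characteristic polynomial has a multiple $\prod(1-z^{a_i})$ with very small coefficients. Making such products small is a problem of Erd\H os and Szekeres, and we use an algorithmic form of the bound of Belov and Konyagin \cite{BK}. As in \cite{FHKLS}, a congruence with small coefficients turns approximate data into exact equations. Sections 3 and 5 convert these equations into predictions and into the seed.

We fix some notation. We write $\ord$ and $|\cdot|_p$ for the valuation and absolute value on $\C_p$, the completed algebraic closure of $\Q_p$. As in \cite{A}, a function $f\colon\Z_p\to\Z_p$ is \emph{compatible} if it is $1$-Lipschitz. A compatible $f$ is \emph{ergodic} if it induces a single cycle modulo every $p^k$. The $n$th iterate of $f$ is $f^n$. The shift of sequences is $E$, so that $A(E)u_n=\sum a_iu_{n+i}$ for $A(z)=\sum a_iz^i$, and $\Delta=E-1$. The \emph{length} of a complex polynomial is $\len A=\sum|a_i|$. The $e$th cyclotomic polynomial is $\Phi_e$, and
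$$Q_L(z)=(1-z)(1-z^2)\cdots(1-z^L),\qquad Q_0=1 .$$
The \emph{truncation} of a sequence $u_n\in\{0,\dots,m-1\}$ by a positive integer $q$ is $y_n=\lfloor u_n/q\rfloor$. It reveals about $\log_2(m/q)$ leading bits of each term. The letter $C$ denotes sufficiently large absolute constants.

\section{Short linear relations}

We first specify the generators. Let $\Z_p\langle X\rangle$ be the ring of power series in $X=(X_1,\dots,X_d)$ whose coefficients lie in $\Z_p$ and tend to $0$.

\begin{definition}
A map $F\colon\Z_p^d\to\Z_p^e$ has \emph{level} $s\ge1$ if, for every $a\in\Z_p^d$, the coordinates of $p^{-s}\bigl(F(a+p^sX)-F(a)\bigr)$ are given by series in $\Z_p\langle X\rangle$.
\end{definition}

Clearly a map of level $s$ also has level $s+1$, and a composition of maps of level $s$ has level $s$.

\begin{proposition}\label{examples}
$1^\circ$ The following have level $1$: polynomials over $\Z_p$; the inversion of units, extended by $0$ on $p\Z_p$; the function $(y,z)\mapsto(1+py)^z$.

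$2^\circ$ For $p=2$ and an integer $c$ with $-2^s\le c<2^s$, the functions $x\AND c$, $x\OR c$ and $x\XOR c$ have level $s$.

$3^\circ$ Let $f(x)=\sum a_i\binom xi$ be compatible, with $\ord a_i\ge\ord(i!)-\rho$ for all $i$. Then $f$ has level $s$ for every $s\ge1$ with $p^s\ge\rho$.
\end{proposition}

Part $3^\circ$ covers the classes $\mathcal A$ and $\mathcal B$ of \cite[Section 4]{A}. For a compatible integer-valued polynomial over $\Q_p$ one can take $\rho=\deg f$.

\begin{proof}
In $1^\circ$ only the last function needs comment. At $(a+pY,b+pZ)$ it equals $(1+pa)^b\exp w$, where
$$w=Z\log\bigl((1+pa)^p\bigr)+(b+pZ)\log\Bigl(1+\frac{p^2Y}{1+pa}\Bigr)\in p^2\Z_p\langle Y,Z\rangle,$$
and $\exp w\in1+p^2\Z_p\langle Y,Z\rangle$. In $2^\circ$, each function is constant or of the form $\mathrm{const}\pm x$ on each coset of $2^s\Z_2$.

For $3^\circ$, Newton's formula gives
$$\frac{f(a+p^sX)-f(a)}{p^s}=X\sum_{i\ge1}\frac{\Delta^if(a)}{i}\prod_{j=1}^{i-1}\Bigl(\frac{p^sX}{j}-1\Bigr).$$
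We have $\Delta^if(a)=\sum_{j\ge i}a_j\binom a{j-i}$, and $\ord a_j\ge\lfloor\log_pj\rfloor$ by \cite[2.1]{A}. So $\Delta^if(a)/i$ has valuation at least $\max\{0,\ord((i-1)!)-\rho\}$. The coefficients of the product have valuation at least $-\sum_{e>s}\lfloor(i-1)/p^e\rfloor$, which is $0$ for $i\le p^{s+1}$. For larger $i$, the coefficients of the $i$th term have valuation at least $\lfloor(i-1)/p\rfloor-\rho$. This is nonnegative and tends to infinity.
\end{proof}

\begin{definition}
Let $m\ge2$ and $u_n\in\{0,\dots,m-1\}$ for $n\ge0$. The sequence $u_n$ comes from an \emph{analytic generator of size $b$} if the following holds for each prime power $p^k$ exactly dividing $m$. There are $d,s\ge1$ with $p^{ds}\le b$, maps $F\colon\Z_p^d\to\Z_p^d$ and $G\colon\Z_p^d\to\Z_p$ of level $s$, and $x\in\Z_p^d$, such that
$$u_n\equiv G(F^n(x))\pmod{p^k}\qquad(n\ge0).$$
The sequence is \emph{$L$-cyclotomic} if $Q_L(E)u_n\equiv0\pmod m$ for all $n\ge L$.
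\end{definition}

Here $F$ is the state change function, which need not be invertible, and $G$ is the output function. A generator $x_{n+1}\equiv f(x_n)\pmod m$ with $f\in\Z[x]$ has size equal to the largest prime factor of $m$, whatever $f$ is.

\begin{theorem}\label{cyclo}
A sequence coming from an analytic generator of size $b$ is $L$-cyclotomic for every $L\ge2b^4\log_2m$.
\end{theorem}

The mechanism is the familiar one behind the $p$-adic interpolation of iterates \cite{Po}.

\begin{proof}
Fix $p^k$. Since $F$ induces a map modulo $p^{s+1}$, there are $n_0\ge0$ and $t\ge1$ with $n_0+t\le p^{d(s+1)}$ such that $a=F^{n_0}(x)$ satisfies $F^t(a)\equiv a\pmod{p^{s+1}}$. The coordinates of $H(X)=p^{-s}(F^t(a+p^sX)-a)$ then lie in the ideal $I=(p,X_1,\dots,X_d)$ of $\Z_p\langle X\rangle$. So the $\Z_p$-algebra endomorphism $\Theta\varphi=\varphi\circ H$ preserves $I$.

The space $I/I^2$ has dimension $d+1$ over $\Z/p$. By the Cayley--Hamilton theorem, $\Theta$ has at most $p^{d+1}$ distinct powers on it. Hence $\Theta^{2e}=\Theta^e$ on $I/I^2$ for some $1\le e\le p^{d+1}$. Both maps are ring homomorphisms, so $\Theta^{2e}-\Theta^e$ sends $I^j$ into $I^{j+1}$ for every $j\ge0$. Therefore $(\Theta^{2e}-\Theta^e)^k\varphi\in I^k$ for all $\varphi$.

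Take $\varphi(X)=G(F^i(a+p^sX))$ with $i\ge0$, and evaluate at $X=0$. Since $(\Theta^j\varphi)(0)\equiv u_{n_0+i+jt}\pmod{p^k}$, we get
\begin{equation}\label{unip}
(E^{T}-1)^ku_n\equiv0\pmod{p^k}\quad\text{for }n\ge n_0+kT,\qquad T=te\le p^{4ds}\le b^4 .
\end{equation}
Here $n_0+kT\le L$. The product of the polynomials $(z^T-1)^k$ over all $p\mid m$ has degree $\sum kT\le L$. Each $\Phi_j$ occurs in it at most $\lfloor L/j\rfloor$ times, so it divides $Q_L$.
\end{proof}

Next we construct a short multiple of $Q_L$. The bound $\exp(O(\log^4\nu))$ for a suitable product of $\nu$ factors $1-z^a$ is due to Belov and Konyagin \cite{BK}. The passage from nonnegative cosine polynomials to such products goes back to Atkinson \cite{At}. We need the product to be efficiently computable and to have a special form, so we give a full proof.

\begin{theorem}\label{short}
For $L\ge2$ one can compute, in deterministic time $L^{O(1)}$, integers $l_0=L$ and $l_1,\dots,l_J\in\{0,\dots,L\}$ such that $A_L=Q_{l_0}Q_{l_1}\cdots Q_{l_J}$ and $\nu(L)=l_0+\dots+l_J$ satisfy
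$$\len A_L\le\exp(C\log^4L),\qquad \nu(L)\asymp L\log^2L .$$
\end{theorem}

\begin{proof}
Put $N=L+1$, $H=\sum_{l=0}^L(2l+1)^{-1}$ and $\eta=1/(8H)$. Give $l\in\{0,\dots,L\}$ the probability $1/((2l+1)H)$. For $\pi/(2N)\le t\le\pi/2$ we have
$$\sum_{l=0}^L\frac{\sin((2l+1)t)}{2l+1}=\int_0^t\frac{\sin2Nv}{2\sin v}\,dv>\frac14 .$$
Indeed, the integrals over consecutive intervals of length $\pi/(2N)$ alternate in sign and decrease in absolute value. The first is at least $\frac12\int_0^\pi v^{-1}\sin v\,dv>\frac34$, and the second is at most $\frac12$ in absolute value.

Thus, for these $t$, the function $\psi_t(l)=\sin((2l+1)t)$ has mean at least $2\eta$. So does $\psi_*(l)=6\eta-l/N$, because the mean of $l$ is at most $N/(2H)$. Let $\Psi$ consist of $\psi_*$ and the functions $\psi_t$ with $t$ in a uniform grid on $[\pi/(2N),\pi/2]$ of mesh between $\eta/(32N)$ and $\eta/(16N)$. All members of $\Psi$ are bounded by $1$ in absolute value. Choose an integer $J$ between $8\eta^{-2}\log|\Psi|$ and $9\eta^{-2}\log|\Psi|$. Then $J\asymp\log^3L$.

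We choose $l_1,\dots,l_J$ in turn, keeping track of
$$Z_j=\sum_{\psi\in\Psi}\exp\Bigl(-\eta\sum_{i=1}^j\psi(l_i)\Bigr).$$
Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, the mean of $Z_{j+1}$ over $l_{j+1}$ is at most $(1-\eta^2)Z_j$. By trying all values, with relative precision $\eta^2/10$, we find $l_{j+1}$ with $Z_{j+1}\le e^{-\eta^2/2}Z_j$. In the end every $\psi\in\Psi$ satisfies
$$\sum_{i=1}^J\psi(l_i)\ge\frac{J\eta}2-\frac{\log|\Psi|}\eta\ge\frac{3J\eta}8 .$$
The derivative of $\sum_i\psi_t(l_i)$ in $t$ is at most $2NJ$ in absolute value. Hence
\begin{equation}\label{sines}
\sum_{i=1}^J\sin((2l_i+1)t)\ge\frac{J\eta}4\ge1\qquad\Bigl(\frac\pi{2N}\le t\le\frac\pi2\Bigr).
\end{equation}
The inequality for $\psi_*$ gives $\sum_{i\ge1}l_i\le6\eta NJ$. Taking $t=\pi/(2N)$ in \eqref{sines} gives $\sum_{i\ge1}(2l_i+1)\ge\eta NJ/(2\pi)$. Together with $\nu(L)\ge L$, this proves $\nu(L)\asymp L\log^2L$.

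For $0<t\le\pi/(2N)$ all the sines are nonnegative. So, after adding the term with $l_0=L$, the sum in \eqref{sines} is nonnegative on all of $(0,\pi/2]$. Write $A_L=\prod_a(1-z^a)$, where $a$ runs over a multiset of size $\nu=\nu(L)$. The identity
$$\frac12+\sum_{a=1}^l\cos2at=\frac{\sin((2l+1)t)}{2\sin t}$$
shows that $\sum_a\cos ax\ge-(J+1)/2$ for all real $x$. For $0<\rho<1$ and $|w|=1$ we have $|1-\rho w|^2\ge\rho|1-w|^2$. Consequently
\begin{align*}
\log|A_L(e^{ix})|&\le\frac\nu2\log\frac1\rho-\sum_{n\ge1}\frac{\rho^n}n\sum_a\cos anx\\
&\le\frac\nu2\log\frac1\rho+\frac{J+1}2\log\frac1{1-\rho}.
\end{align*}
For $\rho=\nu/(\nu+1)$ this is $O(\log^4L)$. Each of the at most $L\nu+1$ coefficients of $A_L$ is bounded by the maximum of $|A_L|$ on the unit circle, and the theorem follows.
\end{proof}

Still shorter multiples exist, but we cannot find them quickly.

\begin{lemma}\label{pigeon}
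$1^\circ$ If $P$ has degree $D\ge1$ and all its roots lie on the unit circle, then the remainder of $z^n$ modulo $P$ has length at most $(2n+1)^D$.

$2^\circ$ For $L\ge2$, the polynomial $Q_L$ has a multiple of degree $O(L^4\log L)$ with coefficients in $\{0,\pm1\}$ and nonzero constant term.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_D$ be the roots of $P$. By Newton interpolation the remainder is
$$\sum_{j<D}h_{n-j}(\alpha_1,\dots,\alpha_{j+1})(z-\alpha_1)\cdots(z-\alpha_j),$$
where $h_i$ is the complete symmetric polynomial of degree $i$. Its length is at most $\sum_{j<D}\binom nj2^j\le(2n+1)^D$.

Now take $P=Q_L$, so that $D\le L^2$. The $2^N$ polynomials of degree less than $N$ with coefficients $0,1$ have at most $(3(2N)^{D+1})^D$ distinct remainders. Two remainders coincide for some $N=O(D^2\log D)$. Take the difference of the two polynomials and divide it by a power of $z$.
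\end{proof}

\section{Prediction}

We use the model of \cite{Bo,Kr}. For $n=0,1,2,\dots$ a \emph{predictor} announces a guess for $y_n$ and is then told the true value. A wrong guess is a \emph{mistake}.

\begin{theorem}\label{predict}
There is a deterministic predictor with the following property. Let $L\ge2$, let $u_n\in\{0,\dots,m-1\}$ be an $L$-cyclotomic sequence, and let $y_n=\lfloor u_n/q\rfloor$, where
$$m/q\ge\exp(C\log^4L).$$
Given only $m$, $q$ and $L$, the predictor makes at most $(L+\log m)^{O(1)}$ mistakes on the whole sequence $y_n$, and spends $(L+\log m)^{O(1)}$ bit operations on each term.

If the predictor is also given a suitable string of length $L^{O(1)}$, depending only on $L$, then the condition $m/q\ge CL^5$ suffices.
\end{theorem}

\begin{proof}
Let $A$ be the polynomial $A_L$ of \ref{short}. For the second assertion, let it be the polynomial of \ref{pigeon}, supplied as the string. In both cases $Q_L\mid A$, $A(0)\ne0$, $R=\deg A\le L^{O(1)}$ and $2q\len A\le m$. We guess the first $L$ terms arbitrarily and renumber the rest, so that $Q_L(E)u_n\equiv0\pmod m$ for all $n\ge0$.

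\emph{Step 1: exact equations.} For every $j\ge1$ the polynomial $A(z^j)$ is a multiple of $Q_L$ and has the same length as $A$. So $A(E^j)u_n$ is a multiple of $m$ that differs from $qA(E^j)y_n$ by less than $m/2$. It can therefore be computed exactly.

Let $P$ be the monic greatest common divisor of $A(z),A(z^2),\dots,A(z^{R+1})$, and let $D=\deg P$. Then $Q_L\mid P$. If $P(\alpha)=0$, then $\alpha,\dots,\alpha^{R+1}$ are nonzero roots of $A$, so two of them coincide. Thus all roots of $P$ are roots of unity, and $P\in\Z[z]$. We can write $P=\sum_jB_j(z)A(z^j)$ with $B_j\in\Q[z]$ and $\deg B_j<R$ for $j\ge2$. Every summand then has degree at most $\Lambda=R(R+2)$, and the $B_j$ are found by linear algebra. Hence the integer $P(E)u_n$ can be computed in polynomial time from $y_n,\dots,y_{n+\Lambda}$.

\emph{Step 2: removing the reduction modulo $m$.} The sequence $u_n$ has period $\Pi=m(L!)^2$. Indeed, $Q_L$ divides $(z^{L!}-1)^L$, and in the expansion
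$$z^\Pi-1=\sum_{i\ge1}\binom{m\,L!}{i}(z^{L!}-1)^i$$
the coefficients with $i\le L$ are divisible by $m$.

Put $\bar n=n\bmod\Pi$, and let $c_n\in\Z^D$ be the coefficient vector of the remainder of $z^{\bar n}$ modulo $P$. By \ref{pigeon} its Euclidean norm is at most $\Gamma=(2\Pi+1)^D$, a number of polynomial bit length. The vectors $c_n$ are computed one after another. Put
$$\theta=(u_0,\dots,u_{D-1}),\qquad e_n=c_n\cdot\theta-u_n .$$
Then $m\mid e_n$. If $\bar n<D$, then $e_n=0$. If $\bar n\ge D$, then $P(E)e_{n-D}=-P(E)u_{n-D}$. Since $P$ is monic, Step 1 lets us compute the integers $e_n$ one after another, although $\theta$ is unknown. We know $e_n$ by the time we have seen $y_{n+\Lambda}$.

\emph{Step 3: learning from mistakes.} A vector $\xi\in\Q^D$ defines a rule for guessing $y_n$: round $c_n\cdot\xi$ to a nearest integer, reduce it modulo $m$, and truncate by $q$. Let $\mathcal K$ be the closed ball of radius $\delta=1/(5\Gamma)$ about $\theta$. If $\xi$ is within $\delta$ of $\mathcal K$, the rule never errs.

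Suppose that the rule errs at $n$. After $\Lambda$ further steps we know the set of consecutive integers
$$\{e_n+u:\ 0\le u<m,\ \lfloor u/q\rfloor=y_n\}.$$
It contains $c_n\cdot\theta$, but not the rounded value of $c_n\cdot\xi$. So $|c_n\cdot(\xi-\theta)|\ge\frac12$, and we know the sign of $c_n\cdot(\xi-\theta)$. On $\mathcal K$ we have $|c_n\cdot(\xi'-\theta)|\le\frac15$ for every point $\xi'$. We have thus found a hyperplane separating $\xi$ from $\mathcal K$.

Following Maass and Tur\'an \cite{MT}, we feed these hyperplanes to the ellipsoid method \cite[Theorem 3.2.1]{GLS}. That method takes a rational $\varepsilon>0$ and a separation oracle for a closed convex set lying in a given ball. In oracle-polynomial time it returns either a point within $\varepsilon$ of the set, or an ellipsoid of volume at most $\varepsilon$ containing the set. We apply it to $\mathcal K$, which lies in the ball of radius $mD$ about $0$, with $\varepsilon=(\delta/D)^D$. The second outcome is impossible, since $\mathcal K$ has larger volume.

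When the method queries a point $\xi$, we guess by the rule of $\xi$ until it errs, guess arbitrarily for $\Lambda$ steps, and return the separating hyperplane. If the rule never errs, we keep it forever. If the method stops, we keep the rule of its output, which never errs. There are polynomially many queries, and each costs at most $\Lambda+1$ mistakes.
\end{proof}

Theorems \ref{cyclo} and \ref{predict} give the answer to question (1).

\begin{corollary}\label{cor}
Analytic generators modulo $m$ of size $(\log m)^{O(1)}$ are predictable in deterministic time $(\log m)^{O(1)}$ per term, with $(\log m)^{O(1)}$ mistakes, from $O((\log\log m)^4)$ leading bits of each output. The predictor needs only $m$, $q$ and a bound for the size. With a precomputed string of polynomial length, $O(\log\log m)$ bits suffice.\qed
\end{corollary}

\begin{note}
For $m=2^k$ the observed bits may be any block of that many consecutive bits in a known position. Such a block is the leading block modulo a smaller power of $2$.
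\end{note}

\section{Linear complexity}

Let $\mathcal N$ be the class of compatible ergodic functions $f\colon\Z_p\to\Z_p$ that coincide with a polynomial over $\Q_p$ on each coset of some ideal $p^s\Z_p$, at least one of these polynomials having degree $\ge2$. It contains all nonlinear compatible ergodic polynomials. For $p=2$ it also contains the maps $x+(x^2\OR c)$ with a positive integer $c\equiv5,7\pmod 8$, which are ergodic by \cite{KS1}.

In this section and the next, $f\in\mathcal N$ is fixed and $x_n=f^n(x)$ for some $x\in\Z_p$. Ergodicity implies that the orbit is dense, and that $f^\tau(x)\equiv x\pmod{p^i}$ if and only if $p^i\mid\tau$. We enlarge $s$ so that $f$ has level $s$. This is possible because $f'$ takes values in $\Z_p$ and the higher Taylor coefficients are bounded. Put
$$\sigma=s+4,\qquad T=p^{s+6}.$$

\begin{theorem}\label{lc}
The linear complexity of the sequence $x_n$ over $\Z/p^k$ has exact order $k$. More precisely, $(E^T-1)^kx_n\equiv0\pmod{p^k}$ for all $n$. Conversely, there is a constant $C_1=C_1(f)>0$ such that if
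$$c+\sum_{i=0}^rc_ix_{n+i}\equiv0\pmod{p^k}\qquad(n=0,1,2,\dots)$$
with $c,c_0,\dots,c_r\in\Z_p$ not all divisible by $p$, then $r+1\ge(k-\sigma)/(2C_1)$.
\end{theorem}

This is the sharp form of \cite[5.1]{A}. The proof needs three lemmas and a proposition.

\begin{lemma}\label{local}
For every $a\in\Z_p$, the function $g_a(X)=p^{-\sigma}(f^T(a+p^\sigma X)-a)$ is a polynomial over $\Z_p$ of degree $\ge2$. It satisfies $g_a(X)-X\in p^2\Z_p[X]$, and for $i\ge2$ its coefficient of $X^i$ is divisible by $p^{2i}$.
\end{lemma}

\begin{proof}[Proof of the lemma \ref{local}]
The map $f$ is injective and permutes the cosets of $p^s\Z_p$ cyclically. So on each coset $f^T$ is a composition of nonconstant polynomials, among which all the pieces of $f$ occur. Hence $f^T(a+p^sX)=f^T(a)+p^sh(X)$ with $h\in X\Z_p[X]$ of degree $\ge2$. For $i\ge2$ the coefficient of $X^i$ in $g_a$ is therefore divisible by $p^{4i-4}$, hence by $p^{2i}$. Finally, $f^T$ is the identity modulo $p^{\sigma+2}$, so $g_a(0)\equiv0$ and $g_a(1)\equiv1\pmod{p^2}$.
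\end{proof}

Define $U_a\varphi=\varphi\circ g_a$ for $\varphi\in\C_p[X]$, and write $g=g_0$ and $U=U_0$. If $x_n=a+p^\sigma X_0$ with $X_0\in\Z_p$, then for every polynomial $B$
\begin{equation}\label{link}
B(E^T)x_n=B(1)a+p^\sigma\bigl(B(U_a)X\bigr)(X_0).
\end{equation}
We use the multiplicative norms $\|\sum\varphi_iX^i\|_R=\max|\varphi_i|_pR^i$. For $R\in\{1,p^2\}$, Lemma \ref{local} gives $\|g_a-X\|_R\le p^{-2}R$. Taylor's formula then yields
\begin{equation}\label{contr}
\|(U_a-1)\varphi\|_R\le p^{-2}\|\varphi\|_R\qquad(R=1,\ p^2).
\end{equation}
Writing $B(z)=B(1)+(z-1)\tilde B(z)$, we deduce for these $R$ that
\begin{equation}\label{iso}
\|B(U)\varphi\|_R=|B(1)|_p\|\varphi\|_R\quad\text{if }\|B\|_1\le1\text{ and }|B(1)|_p\ge p^{-1}.
\end{equation}

\begin{lemma}\label{values}
Let $\varphi\in\C_p[X]$ satisfy $\|\varphi\|_{p^2}\le p^2$. If $|\varphi|_p\le p^{-\kappa}$ on $\Z_p$, where $\kappa\ge0$, then $\|\varphi\|_1\le p^{-\kappa/2}$.
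\end{lemma}

\begin{proof}[Proof of the lemma \ref{values}]
Write $\varphi=\sum a_i\binom Xi$ with $a_i=\Delta^i\varphi(0)$. Then $|a_i|_p\le p^{-\kappa}$. Also $|a_i|_p\le p^{2-2i}$, because $a_i$ is an integer combination of the coefficients $\varphi_j$ with $j\ge i$. Taking the geometric mean gives $|a_i|_p\le p^{1-i-\kappa/2}$. For $i\ge1$ we have $\|\binom Xi\|_1\le p^{i-1}$, and for $i=0$ the first bound suffices.
\end{proof}

Let $g=\sum\gamma_iX^i$ and $R_0=\min_{i\ge2}|\gamma_i|_p^{-1/(i-1)}$. Then $1<R_0<\infty$ and $\|g\|_{R_0}=R_0$, so $U$ does not increase the norm $\|\cdot\|_{R_0}$. Nonlinearity enters through the next lemma. It is a case of a known property of quasiperiodicity domains \cite{RL}, and we include a proof.

\begin{lemma}\label{cycle}
The polynomial $g$ has a cycle of length greater than $1$ in the disc $|X|_p<R_0$ of $\C_p$.
\end{lemma}

\begin{proof}[Proof of the lemma \ref{cycle}]
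Choose $c\in\C_p$ with $|c|_p=R_0$, and put $G(Y)=g(cY)/c$. This polynomial has integral coefficients and preserves the open unit disc. Its reduction $\bar G$ is $Y$ plus a nonzero sum of terms of degree $\ge2$. Let $V$ be composition with $\bar G$. The operator $V-1$ raises the order of vanishing at $0$. In characteristic $p$ we have $\bar G^{p^n}(Y)-Y=(V-1)^{p^n}Y$, so this nonzero polynomial vanishes at $0$ to order greater than $p^n$. Hence $G^{p^n}(Y)-Y$ has more than $p^n$ zeros in the open unit disc, counted with multiplicity.

Now $G$ has finitely many fixed points. So it suffices to show that each fixed point $\alpha$ has bounded multiplicity as a zero of $G^N(Y)-Y$, $N\ge1$. The multiplicity is $1$ unless $G'(\alpha)$ is a root of unity whose order $e$ divides $N$. In that case write $G^e(\alpha+Y)=\alpha+Y+aY^i+\cdots$ with $a\ne0$ and $i\ge2$. Then $G^N(\alpha+Y)=\alpha+Y+(N/e)aY^i+\cdots$, and the multiplicity is $i$.
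\end{proof}

\begin{proposition}\label{key}
There is $C_1=C_1(f)>0$ such that $\|B(U)X\|_1\ge p^{-C_1r}$ for every $r\ge1$ and every $B\in\C_p[z]$ with $\deg B\le r$ and $\|B\|_1=1$.
\end{proposition}

\begin{proof}[Proof of the proposition \ref{key}]
Let $\beta_0,\dots,\beta_{e-1}$ be the cycle given by \ref{cycle}, in order. This vector is not constant. So there is an $e$th root of unity $\zeta\ne1$ for which the functional $\mu(\varphi)=\sum_i\zeta^{-i}\varphi(\beta_i)$ satisfies $\mu(X)\ne0$. Note that $\mu(U\varphi)=\zeta\mu(\varphi)$ and $|\zeta-1|_p\ge p^{-1}$.

Choose $0<c<1$ with $|\beta_i|_p\le R_0^{1-c}$ for all $i$. Comparing coefficients, we obtain
\begin{equation}\label{circles}
|\mu(\varphi)|_p\le\|\varphi\|_{R_0^{1-c}}\le\|\varphi\|_1^c\,\|\varphi\|_{R_0}^{1-c}.
\end{equation}

Factor $B=B_1B_2$, where $B_1$ is the product of the factors $z-\alpha$ of $B$ with $|\alpha-\zeta|_p<p^{-1}$. Then $\|B_1\|_1=\|B_2\|_1=1$. Put $\varphi=B_2(U)X$, so that $\|\varphi\|_{R_0}\le R_0$. Each root $\alpha$ of $B_1$ has $|1-\alpha|_p\ge p^{-1}$. Applying \eqref{iso} to one factor at a time gives $\|\varphi\|_1\le p^r\|B(U)X\|_1$. Each root $\alpha$ of $B_2$ has $|\zeta-\alpha|_p\ge p^{-1}\|z-\alpha\|_1$, so $|B_2(\zeta)|_p\ge p^{-r}$. Since $\mu(\varphi)=B_2(\zeta)\mu(X)$, inequality \eqref{circles} gives
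$$p^{-r}|\mu(X)|_p\le R_0\bigl(p^r\|B(U)X\|_1\bigr)^c .$$
The proposition follows.
\end{proof}

\begin{proof}[Proof of the theorem \ref{lc}]
The first congruence follows from \eqref{link} and \eqref{contr}.

In the given relation some $c_i$ is a unit, since otherwise $p$ would divide $c$ too. So $B_0(z)=(z-1)\sum c_iz^i$ has $\|B_0\|_1=1$, and $B_0(E)x_n\equiv0\pmod{p^k}$. Define $B$ by $B(z^T)=\prod_{\omega^T=1}B_0(\omega z)$. Then $\|B\|_1=1$, $\deg B\le r+1$, and $|B(E^T)x_n|_p\le p^{-k}$ for all $n$. By \eqref{link} and the density of the orbit, $\varphi=B(U)X$ satisfies $|\varphi|_p\le p^{\sigma-k}$ on $\Z_p$. By \eqref{contr}, $\|\varphi\|_{p^2}\le p^2$. We may assume $k\ge\sigma$. Then \ref{values} and \ref{key} give $p^{-C_1(r+1)}\le\|\varphi\|_1\le p^{-(k-\sigma)/2}$.
\end{proof}

\section{Recovery of the seed}

We keep the notation of Section 4 and put $u_n=x_n\bmod p^k$. An evaluation of $f$ modulo $p^k$ counts as one operation. It takes polynomial time if the pieces of $f$ have rational coefficients. Constants in exponents may now depend on $f$.

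\begin{theorem}\label{seed}
For every $f\in\mathcal N$ there is a deterministic algorithm with the following property. Let $k$ be sufficiently large, let $x\in\Z_p$ be arbitrary, and let $p^k/q\ge\exp(C\log^4k)$. Given $k$, $q$ and the first $k^{O(1)}$ values $y_n=\lfloor u_n/q\rfloor$, the algorithm finds $x\bmod p^k$ in time $k^{O(1)}$.
\end{theorem}

The algorithm repeatedly halves the number $j$ of unknown digits of $x$. Each round has three parts. We compute a linear combination of the $u_n$ exactly, find a seed that produces the same combination, and show that this seed is close to $x$.

\begin{lemma}\label{exact}
Fix $t\ge1$. Suppose that, besides the data of \ref{seed}, we know an integer $x'\equiv x\pmod{p^{k-j}}$, where $2\le j\le k$. Then we can compute a polynomial $S(z)=(z-1)^rS_1(z)$ and the integers $S(E^T)u_n$ for $0\le n<Tk$. Here $S_1$ is a product of polynomials $\Phi_e$ with $e>1$, and
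$$r\le C_0jp^{-t}+1,\qquad\ord S_1(1)\le(t+1)r,$$
with an absolute constant $C_0$. The time and the number of values $y_n$ used are polynomial in $k$, with an exponent depending on $p$ and $t$.
\end{lemma}

\begin{proof}[Proof of the lemma \ref{exact}]
Put $u'_n=f^n(x')\bmod p^k$ and $d_n=u_n-u'_n$. Then $|d_n|<p^k$ and $p^{k-j}\mid d_n$. We claim that
\begin{equation}\label{diff}
(E^T-1)^jd_n\equiv0\pmod{p^k}.
\end{equation}
By \eqref{contr}, $\psi_a=(U_a-1)^jX$ lies in $p^{2j}\Z_p[X]$ for every $a$. If $k-j<\sigma$, then \eqref{link} shows that $(E^T-1)^j$ annihilates each of the two orbits modulo $p^k$. Otherwise take $a=f^n(x')$ and write $x_n=a+p^\sigma X_0$, where $p^{k-j-\sigma}\mid X_0$. The left side of \eqref{diff} is congruent to $p^\sigma(\psi_a(X_0)-\psi_a(0))$, which is divisible by $p^k$. This proves the claim.

Let $L\ge2$ be least with $\nu(L)\ge j$, and put $A=A_L$ and $\nu=\nu(L)$. Then $L\le j$ and $\deg A\le\nu^2$. Since $\nu(L)\asymp L\log^2L$, minimality gives $\nu\le C_0j$. The factor $\Phi_e$ occurs in $A$ exactly $\sum_i\lfloor l_i/e\rfloor\le\nu/e$ times. In particular $(z-1)^\nu\mid A$, so $A(E^T)d_n$ is a multiple of $p^k$ by \eqref{diff}. We know $d_n$ with an error less than $q$, and $2q\len A\le p^k$. Hence we can compute $A(E^T)d_n$ exactly.

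Put $K=p^t$. Write $A=\pm VW$, where $V$ collects the factors $\Phi_e$ with $e\mid K$ and $W$ collects the others. Then $V\mid(z^K-1)^\nu$. Exact division by $z-\omega$ with $|\omega|=1$ multiplies the length by at most the degree of the dividend. Since $\len A\le2^\nu$, we get $\len W\le2^\nu\nu^{2K\nu}\le\nu^{3K\nu}$. So the integers
$$w_n=p^{j-k}W(E^T)d_n\qquad\text{satisfy}\qquad|w_n|\le M=(p\nu^{3K})^\nu ,$$
and we know $(E^{TK}-1)^\nu w_n$ exactly.

We now lower the order of this difference from $\nu$ to $r=\lceil\nu/K\rceil$. Fix $n<Tk$, and put $N=2\nu^2(16p\nu^{3K})^K$ and $a_i=w_{n+TKi}$ for $0\le i\le N$. By linear programming, find rationals $a'_0,\dots,a'_N\in[-M,M]$ with the same $\nu$th differences as the $a_i$. Then $a_i-a'_i=h(i)$ for a real polynomial $h$ of degree less than $\nu$, and $|h(i)|\le2M$.

Let $\|\cdot\|$ be the supremum norm on the real interval $[0,N]$. Markov's inequality states that $\|h'\|\le2\nu^2N^{-1}\|h\|$ for real polynomials of degree at most $\nu$. Thus $\|h\|\le2M+\frac12\|h'\|\le2M+\frac12\|h\|$, so $\|h\|\le4M$. Applying Markov's inequality $r$ times gives
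$$|\Delta^rh(0)|\le\|h^{(r)}\|\le4M(16p\nu^{3K})^{-Kr}\le4\cdot16^{-\nu}<\tfrac12 .$$
So rounding $\Delta^ra'_0$ yields the integer $\Delta^ra_0=(E^{TK}-1)^rw_n$.

Put $S=(z^K-1)^rW$. We have found $S(E^T)d_n$, and hence $S(E^T)u_n$, because the $u'_n$ are known. For $e>1$, the valuation of $\Phi_e(1)$ is $1$ if $e$ is a power of $p$, and $0$ otherwise. Therefore $\ord S_1(1)\le tr+\sum_{i>t}\nu p^{-i}\le(t+1)r$.
\end{proof}

With this $S$, put $b_n=S(E^T)u_n$. This sequence has period $p^k$. So for $0\le i\le k$ its least period modulo $p^i$ is a power $p^{\pi(i)}$, where $0=\pi(0)\le\dots\le\pi(k)\le k$.

\begin{lemma}\label{solve}
From $S$ and $b_0,\dots,b_{Tk-1}$ one can find, in time $k^{O(1)}$, an integer $x''\equiv x\pmod{p^{\pi(k)}}$.
\end{lemma}

\begin{proof}[Proof of the lemma \ref{solve}]
Define the \emph{score} of a candidate $x''$ as the largest $i\le k$ such that $S(E^T)x''_n\equiv b_n\pmod{p^i}$ for all $n$, where $x''_n=f^n(x'')$. By \ref{lc}, both sides are annihilated by $(E^T-1)^k$ modulo $p^k$. So it suffices to check $n<Tk$, and the score is computable in polynomial time. Write $x''\equiv f^\tau(x)\pmod{p^k}$. The score is at least $i$ exactly when $\tau$ is a period of $b_n$ modulo $p^i$, that is, when $x''\equiv x\pmod{p^{\pi(i)}}$.

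Let $\lambda$ be least with $p^\lambda>Tk$. We claim that $\pi(i+1)\le\pi(i)+\lambda$ for $i<k$. Put $\tau=p^{\pi(i)}$. Modulo $p$, the quotient $(z^{\tau p^\lambda}-1)/(z^\tau-1)$ equals $(z-1)^{\tau(p^\lambda-1)}$, which is a multiple of $(z-1)^{Tk}\equiv(z^T-1)^k$. So the quotient lies in the ideal $(p,(z^T-1)^k)$ of $\Z[z]$. Since $p^i$ divides $(E^\tau-1)b_n$ for all $n$, it follows that $p^{i+1}$ divides $(E^{\tau p^\lambda}-1)b_n$. This proves the claim.

Suppose that we have $x''\equiv x\pmod{p^v}$; initially $v=0$. If the score of $x''$ is $k$, we stop. Otherwise we replace $x''$ by a candidate of highest score among $x''+p^va$, $0\le a<p^\lambda$. Let $i$ be largest with $\pi(i)\le v$. Then $i<k$ and $v<\pi(i+1)\le v+\lambda$. One of the candidates agrees with $x$ modulo $p^{v+\lambda}$, so the highest score is at least $i+1$. Hence the new $x''$ agrees with $x$ modulo $p^{v+1}$. The process stops after at most $k$ steps.
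\end{proof}

\begin{lemma}\label{close}
We have $k-\pi(k)\le\sigma+2(C_1+t+1)(r+1)$.
\end{lemma}

\begin{proof}[Proof of the lemma \ref{close}]
Put $v=\pi(k)$. We may assume that $k-v\ge\sigma$. For all $n$ we have $S(E^T)(E^{Tp^v}-1)x_n\equiv0\pmod{p^k}$. By \eqref{link} and the density of the orbit, the polynomial
$$\varphi=p^{-v}S(U)(U^{p^v}-1)X$$
satisfies $|\varphi|_p\le p^{-(k-v-\sigma)}$ on $\Z_p$. Apply \eqref{iso} to each cyclotomic factor of $S_1$, and to the factors $\Phi_p,\dots,\Phi_{p^v}$ of $z^{p^v}-1$. This gives
$$\|\varphi\|_R=|S_1(1)|_p\,\|(U-1)^{r+1}X\|_R\qquad(R=1,\ p^2).$$
Hence $\|\varphi\|_{p^2}\le p^2$, and $\|\varphi\|_1\ge p^{-(t+1)r-C_1(r+1)}$ by \ref{key}. On the other hand, $\|\varphi\|_1\le p^{-(k-v-\sigma)/2}$ by \ref{values}.
\end{proof}

\begin{proof}[Proof of the theorem \ref{seed}]
Fix $t$, depending only on $f$, with $2(C_1+t+1)C_0p^{-t}\le\frac14$. Given $x$ modulo $p^{k-j}$, the three lemmas produce $x$ modulo $p^{\pi(k)}$, where
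$$k-\pi(k)\le j/4+\sigma+4(C_1+t+1).$$
The right side is at most $j/2$ as soon as $j\ge j_0$, for an integer $j_0=j_0(f)\ge2$. We start with $j=k$ and $x'=0$, and repeatedly replace $j$ by $\lfloor j/2\rfloor$. After $O(\log k)$ rounds we know $x$ modulo $p^{k-j_0}$. Also $qy_0\le u_0<qy_0+q$, and $q\le p^{k-j_0}$ for large $k$. This determines $u_0$.
\end{proof}

\section{The design of generators: a discussion}

One motive for nonlinear generators in \cite{A} was to avoid Marsaglia's phenomenon, in which tuples of consecutive outputs fall on few parallel hyperplanes. Theorem \ref{lc} shows that generators in $\mathcal N$ satisfy no relation with a unit coefficient in dimensions below a constant multiple of $k$. In dimension $O(k^2)$ the phenomenon returns in a strong form. To see this, fix $p,d,s$ and take $T=(p^{4ds})!$ in \eqref{unip}. The ring $\Z[z]/(p^k,(z^T-1)^k)$ has $p^{Tk^2}$ elements. So some nonzero polynomial of degree $r=O(k^2)$ with coefficients $0,\pm1$ vanishes in it. From some $n$ on, the points $p^{-k}(u_n,\dots,u_{n+r})$ therefore lie on $O(k^2)$ parallel hyperplanes, and these hyperplanes are the same for all generators with the given $p,d,s$.

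By \ref{cor}, raising the degree or adding inversions, exponentiations and masks of $O(\log k)$ bits does not protect a truncated generator modulo $2^k$. Long masks can protect it. Naor and Reingold \cite{NR} constructed, under the decisional Diffie--Hellman assumption, pseudorandom functions $F_\kappa\colon\{0,1\}^n\to\{0,1\}^n$ computed by threshold circuits of constant depth and polynomial size. The next statement places any such family inside Anashin's ergodic functions. It uses the standard word-parallel technique, as in \cite{FW}.

\begin{proposition}\label{secure}
Let $F\colon\{0,1\}^n\to\{0,1\}^n$ be computed by a threshold circuit of constant depth, with size and integer weights bounded by $n^{O(1)}$. There are $k=n^{O(1)}$ and a function $g(x)$, composed of a bounded number of additions, multiplications and $\mathrm{AND}$ operations with constants, with the following property. The map
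$$f(x)=1+x+2\bigl(g(x+1)-g(x)\bigr)$$
is ergodic, and for the seed $x_0=2g(0)$ the $n$ leading bits of $x_i\bmod2^k$ are $F(i)$ for $0\le i<2^n$.
\end{proposition}

\begin{proof}
We may assume that the circuit is layered and has width $w\ge n$. We store a list of bits $b_i$ as a word $\sum b_i2^{o+\delta i}$. The spacing $\delta>n$ is taken so large that $2^{\delta-1}$ exceeds the sum of the absolute values of all weights and thresholds. To store the $n$ low bits of $x$ in this form, multiply $x\AND(2^n-1)$ by $\sum_{j<n}2^{(\delta-1)j}$ and apply a mask.

Consider a layer whose gates test $\sum_ia_{ji}b_i\ge t_j$. Multiply the word by $\sum_{i,j<w}a_{ji}2^{\delta(2wj+w-i)}$. The result is $\sum_ec_e2^{o+\delta e}$, where $c_{2wj+w}=\sum_ia_{ji}b_i$ and every $|c_e|$ is at most $\sum|a_{ji}|$. Add a constant that raises each $c_e$ by $2^{\delta-1}$ and also lowers $c_{2wj+w}$ by $t_j$. Now all coefficients lie in $[0,2^\delta)$, and the top bit of field $2wj+w$ is the output of gate $j$. A mask leaves these outputs stored with spacing $2w\delta$.

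After the last layer, multiply by $\sum_{j<n}2^{(\delta-1)(n-j)}$, with the current $\delta$. No carries occur, and the $n$ output bits appear in consecutive positions. A final mask gives $2g(x)=2^{k-n}F(x\bmod2^n)$ for some $k=n^{O(1)}$ with $k\ge2n$. The function $g$ is compatible, so $f$ is ergodic by \cite[2.7]{A}. By induction, $x_i=i+2g(i)$.
\end{proof}

With $F=F_\kappa$ and secret constants, this generator has full period, and its $k^{\Omega(1)}$ leading bits form a pseudorandom stream. So, under the assumption of \cite{NR}, some restriction on the level is necessary in \ref{cor}.

We end with the limits of the results. They are asymptotic. The exponents are large, and we claim no practical attack for $k=64$. The method gives nothing for moduli with a large prime factor, or for generators that publish a single bit per step. We do not know whether $O(\log k)$ bits suffice without precomputation. By the proof of \ref{predict}, this would follow from a polynomial-time construction of a nonzero multiple of $Q_L$ in $\Z[z]$ of polynomial degree and length, which is a constructive form of the Prouhet--Tarry--Escott problem.

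\end{document}
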